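\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{opr}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\Proof}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\CP}{{\bf CP}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\h}{\hbar}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\title{Batyrev's Relations for Toric Manifolds\\ from One Residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Batyrev's presentation of the quantum cohomology
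ring of a smooth projective toric manifold $X$. It yields the original
statement for Fano manifolds, and its known corrected forms for all other
$X$. From Gromov--Witten theory we need the quantum differential equation
and the localization formula, of which we evaluate a single term: that of
a multiple cover of an invariant curve. No moduli space other than that of
stable maps to $X$ is used.
\end{abstract}

\section{Introduction}

The small {\em quantum cohomology ring} of a projective manifold $X$
deforms the cup product by counts of rational curves, a curve of class
$\beta$ having weight $q^\beta$. If $X$ is Fano, the sums are finite, and
the substitution $q^\beta=\exp(-\varphi\cdot\beta)$ gives a ring
$QH^*_\varphi(X)$ for each $\varphi\in H^2(X,\C)$. For $\CP^d$, the
relation $z^{d+1}=0$ is deformed to $z^{d+1}=q$.

Let $X$ be a smooth projective toric manifold, $v_1,\dots,v_n$ the
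generators of the rays of its fan, and $D_1,\dots,D_n$ the corresponding
divisors. The main assertion of Batyrev's paper \cite{bat} is that the
quantum cohomology ring of $X$ has generators $z_1,\dots,z_n$, subject to
the linear relations among the $D_i$ and to the relations
\[
 \prod_i z_i^{a_i}=q^{a-b}\prod_i z_i^{b_i}
 \qquad\text{for }a,b\in\Z^n_{\ge0},\quad \sum_i a_iv_i=\sum_i b_iv_i .
\]
His argument \cite[\S9]{bat} takes intersection numbers on non-compact
spaces of maps $\CP^1\to X$. For the Gromov--Witten invariants, which were
later defined by stable maps, the assertion is true as written when $X$ is
Fano. In general it is not, since the two rings can have different
dimensions (Example \ref{f3}). One has to complete Batyrev's ring in $q$
and allow a change of parameters.

We prove the theorem in all of these forms. Below, $\widehat A$ is the
completed Batyrev ring and $A_\varphi$ is the ring defined in \cite{bat}
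(see Section 3). We write $*_\tau$ for the big quantum product at $\tau$,
so that $*_0$ is the small one, and $\theta_i$ for the derivation
$q^\beta\mapsto(D_i\cdot\beta)q^\beta$.

\begin{theo}\label{main}
Let $X$ be any smooth projective toric manifold.
\medskip

{\bf I}: There is a canonical series $\tau\in H^*(X)[[q]]$ without
constant term such that $z_i\mapsto D_i+\theta_i\tau$ defines an
isomorphism $\widehat A\cong(H^*(X)[[q]],*_\tau)$.
\medskip

{\bf II}: If $c_1(X)$ is nef, then $\tau\in H^2(X)[[q]]$, so $*_\tau$ is
the small product in the variables $q^\beta e^{\tau\cdot\beta}$. If $X$ is
Fano, then $\tau=0$, and $z_i\mapsto D_i$ defines an isomorphism
$A_\varphi\cong QH^*_\varphi(X)$ for every $\varphi\in H^2(X,\C)$.
\medskip

{\bf III}: Without any condition on $c_1(X)$, there is a series
$W\in\C[z][[q]]$, vanishing at $q=0$, such that the small quantum
cohomology ring is presented by the relations of $\widehat A$ with
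$q^\beta$ replaced by
$q^\beta\exp\bigl(\sum_i(D_i\cdot\beta)\,\partial W/\partial z_i\bigr)$.
\end{theo}

These statements are known. Part II is due to Givental \cite{giv.tor}. For
Part I see Iritani \cite{ir.gen,ir.shift} and Gonz\'alez--Woodward
\cite{gw}. Part III is a form of the presentation of McDuff--Tolman
\cite{mt}; see also \cite{ir.big}.

Each earlier proof known to us rests on a substantial further
construction. Givental \cite{giv.tor} and Lian--Liu--Yau \cite{lly} derive
a polynomiality or gluing identity from stable maps to $X\times\CP^1$.
Brown \cite{brown} and Coates--Corti--Iritani--Tseng \cite{ccit} turn the
whole localization sum into a recursion, and compare an asymptotic
expansion with the twisted theory of each fixed point. Other proofs use
vortices or gauged maps \cite{cs,gw,gon}, or holomorphic discs
\cite{fooo,smith}. The argument of \cite{mt} is brief once Seidel's
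representation has been constructed. The shortest complete proof we know
is Iritani's algebraic version of it \cite{ir.shift}. It counts sections
of $X$-bundles over $\CP^1$, and factors their virtual normal bundles
along all fixed loci to show that the resulting shift operators intertwine
with the fundamental solution. For Part I it then integrates a system of
commuting vector fields.

The present proof uses none of these constructions. Like Givental, we
compare a hypergeometric series $I$ with a solution of the quantum
differential equation. Let $f$ be a lowest coefficient of their
difference, restricted to a fixed point. It is a function of the parameter
$\h$ of the equation, and we arrange that $f=O(\h^{-2})$. Each of
Batyrev's relations, read as a differential operator, shows that $f$
becomes a polynomial after multiplication by an explicit product of linear
forms. Comparing these products, we see that $\h f$ has no poles unless
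the curve class is a multiple of an invariant curve. In that case one
stable map produces the pole, and its residue cancels that of $I$. Hence
$f=0$.

This use of the relations to bound the poles (Steps 2 and 3 of Theorem
\ref{mirror}) is the contribution of this paper; we have not seen it
elsewhere. The other ingredients are borrowed. The series $I$, its
differential equations, and the passage from operators to relations are
Givental's \cite{giv.eq,giv.tor}. The multiple cover term goes back to
Kontsevich \cite{kon}, and matching it with $I$ is a step in both
\cite{giv.tor} and \cite{lly}. Our normalization is the Birkhoff
factorization of \cite{cg,ir.gen}. Differential operators are combined
with induction on the degree, in a different way, in Kim's work on flag
manifolds \cite{kim}. The deformation of $I$ used for Part III comes from
\cite{cfk,giv.rec}.

Sections 2--4 collect standard material on toric manifolds, Batyrev's ring
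and Gromov--Witten invariants. Section 5 contains the argument just
described. We deduce Parts I and II in Section 6, and Part III in
Section 7.

\section{Toric manifolds and their cohomology}

The facts in this section can be found in \cite[Chapters 6 and 12]{cls}.
Cohomology has complex coefficients.

Let $\Sigma$ be the fan of $X$ in a lattice $N$ of rank $d$, let $M$ be
the dual lattice, and let $T=N\otimes\C^*$. We identify a cone with the
set of indices of its generators. A subset of $\{1,\dots,n\}$ which is not
a cone is a {\em non-face}, and a minimal non-face is a {\em primitive
collection}. One has
\[
 H_2(X,\Z)=\Bigl\{\beta\in\Z^n:\sum_i\beta_iv_i=0\Bigr\},\qquad
 \beta_i=D_i\cdot\beta,\qquad c_1(X)\cdot\beta=\sum_i\beta_i .
\]
The map $z_i\mapsto D_i$ identifies $H^*(X)$ with the quotient of
$\C[z]=\C[z_1,\dots,z_n]$ by the elements
\begin{equation}\label{classical}
 \ell_u=\sum_i\la u,v_i\ra z_i\quad(u\in M),\qquad\quad
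 z^\cP=\prod_{i\in\cP}z_i\quad(\cP\text{ primitive}).
\end{equation}

Let $E$ be the monoid of integral points of the Mori cone. Fix an ample
integral class $\omega$, and call $|\beta|=\omega\cdot\beta$ the
{\em degree} of $\beta$ and of $q^\beta$. The degree is positive on
$E\setminus0$, and each degree is attained by finitely many elements of
$E$. For a vector space $V$ we denote by $V[[q]]$ the space of all formal
sums $G=\sum_{\beta\in E}G_\beta q^\beta$ with $G_\beta\in V$.

\begin{lem}\label{eff}
If $\beta\in H_2(X,\Z)$ and $\{i:\beta_i<0\}$ is a cone, then
$\beta\in E$.
\end{lem}

\Proof A nef class is given by a convex piecewise linear function.
Subtract its linear part on a maximal cone containing the given one. This
represents the class as $\sum c_iD_i$ with all $c_i\ge0$, and with $c_i=0$
whenever $\beta_i<0$. So $\beta$ is non-negative on the nef cone. \qed

Put $R=H_T^*({\rm pt})$ and $H=H^*_T(X)$. The $R$-module $H$ is free, its
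Poincar\'e pairing $(\ ,\ )$ is perfect, and setting the equivariant
parameters to zero gives $H^*(X)$. We write $D_i$ also for the equivariant
class of the divisor. The product of the $D_i$ over a non-face vanishes in
$H$.

The fixed points of $T$ are indexed by the maximal cones $\sigma$. A class
$\alpha\in H$ is determined by its restrictions
$\alpha|_\sigma=(\alpha,[\sigma])\in R$. We have $D_i|_\sigma=0$ for
$i\notin\sigma$. The elements
\[ w_j=D_j|_\sigma\qquad(j\in\sigma) \]
are the tangent weights at $\sigma$, and they are linearly independent.

For $s\in\sigma$, the cone $\sigma\setminus s$ lies in exactly one other
maximal cone, $(\sigma\setminus s)\cup s'$. The divisors $D_j$,
$j\in\sigma\setminus s$, meet transversally in a curve $C_s\cong\CP^1$
with tangent weight $w_s$ at $\sigma$. These are all the irreducible
invariant curves through $\sigma$. The class $[C_s]$ has coordinate $1$ at
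$s$ and at $s'$, and coordinate $0$ outside $\sigma\cup s'$. Since the
$v_j$, $j\in\sigma$, are independent, every $\gamma\in H_2(X,\Z)$
supported on $\sigma$ is zero. Hence
\begin{equation}\label{wall}
 \gamma=\gamma_s[C_s]\qquad
 \text{if $\gamma$ is supported on $\sigma\cup s'$.}
\end{equation}

\section{Batyrev rings and Jacobian rings}

Every $v\in N$ is uniquely of the form $\sum c_iv_i$ with
$c\in\Z^n_{\ge0}$ supported on a cone. For a non-face $\cP$, let $c(\cP)$
be this vector for $v=\sum_{i\in\cP}v_i$. Put $\beta_\cP=1_\cP-c(\cP)$,
where $1_\cP$ is the indicator vector. Then $\beta_\cP\ne0$ because $\cP$
is not a cone, and $\beta_\cP\in E$ by Lemma \ref{eff}.

\begin{opr}\label{ring}
{\rm The {\em completed Batyrev ring} $\widehat A$ is the quotient of
$\C[z][[q]]$ by the linear forms $\ell_u$ and the binomials
\[ r_\cP=z^\cP-q^{\beta_\cP}z^{c(\cP)}\qquad(\cP\text{ primitive}). \]
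For $\varphi=\sum\varphi_iD_i\in H^2(X)$, the ring $A_\varphi$ is the
quotient of $\C[z]$ by the same elements, with
$q^\beta=\exp(-\varphi\cdot\beta)$.}
\end{opr}

The next statement shows that $A_\varphi$ agrees with each of Batyrev's
descriptions of his ring \cite[5.1, 5.3, 8.4, 9.5]{bat}. We include a
proof, which follows his.

\begin{prop}
Put $q^\beta=\exp(-\varphi\cdot\beta)$. The homomorphism
$\pi:\C[z]\to\C[N]$, $z_i\mapsto e^{-\varphi_i}x^{v_i}$, is surjective.
Its kernel is generated by each of the following families:

{\rm(i)} the $r_\cP$, for $\cP$ primitive;

{\rm(ii)} the $z^a-q^{a-b}z^b$, for $a,b\in\Z^n_{\ge0}$ with
$a-b\in H_2(X,\Z)$;

{\rm(iii)} the $z^\lambda-q^\lambda$, for
$\lambda\in\Z^n_{\ge0}\cap H_2(X,\Z)$.

\noindent
Consequently $A_\varphi$ is the Jacobian ring of
$\sum_ie^{-\varphi_i}x^{v_i}$, and it depends on $\Sigma$ only through its
rays.
\end{prop}

\Proof All three families lie in the kernel. Write
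$\omega=\sum\omega_iD_i$ with integers $\omega_i\ge0$, and give $z_i$ the
weight $\omega_i$. Reduction by $r_\cP$ lowers the weight of a monomial by
$|\beta_\cP|>0$. So modulo (i) the ring $\C[z]$ is spanned by the
monomials supported on cones. These map bijectively to a basis of $\C[N]$,
which proves surjectivity and the claims for (i) and (ii).

Writing $-\sum v_i$ as a non-negative combination of the $v_i$, we get
$\lambda\in H_2(X,\Z)$ with all coordinates positive. Thus the $z_i$ are
invertible modulo (iii). Moreover (ii) follows from (iii), because
$a-b=(a-b+k\lambda)-k\lambda$ with $k$ large. Finally, the $\pi(\ell_u)$
are the logarithmic derivatives of $\sum e^{-\varphi_i}x^{v_i}$. \qed

\begin{exam}\label{f3}
{\rm The Hirzebruch surface $F_3$ has rays $(1,0)$, $(0,1)$, $(-1,3)$,
$(0,-1)$. The relations of $A_\varphi$ are
\[ z_1=z_3,\qquad z_4=z_2+3z_3,\qquad z_1z_3=q_1z_2^3,\qquad z_2z_4=q_2, \]
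with $q_1,q_2\in\C^*$. Elimination gives
$A_\varphi=\C[z_2]/((q_2-z_2^2)^2-9q_1z_2^5)$. This ring has dimension
$5$, whereas $\dim H^*(F_3)=4$. So the completion in Theorem \ref{main}
cannot be omitted.}
\end{exam}

\section{Quantum cohomology rings}

We write $\la\,\cdots\ra_\beta\in R$ for the equivariant genus zero
Gromov--Witten invariants of $X$, and $\psi$ for the cotangent class at
the last marked point. For $\tau\in H[[q]]$ with $\tau_0=0$, put
\[
 \lla\alpha_1,\dots,\alpha_k\rra=\sum_{\beta\in E}\sum_{l\ge0}
 \frac{q^\beta}{l!}\,
 \la\underbrace{\tau,\dots,\tau}_{l},\alpha_1,\dots,\alpha_k\ra_\beta ,
\]
omitting the unstable terms.

\begin{opr}
{\rm The quantum product $*=*_\tau$ and the operator $L=L_\tau$ are given
by
\[
 (\alpha*\alpha',\eta)=\lla\alpha,\alpha',\eta\rra,\qquad
 (L\alpha,\eta)=(\alpha,\eta)+\lla\alpha,\frac{\eta}{\h-\psi}\rra ,
\]
where the fraction is expanded in $\h^{-1}$. We extend $L$, linearly in
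$\h$ and $q$, to $\cH=H((\h^{-1}))[[q]]$. Put}
\[ \cH_+=H[\h][[q]],\qquad \cM=L(\cH_+). \]
\end{opr}

Up to terms of positive degree, $*$ is the cup product and $L$ is the
identity. In particular $L$ is injective, and $Y$ and $LY$ have the same
terms of lowest degree. This proves:

\begin{lem}\label{lowest}
If $G\in\cM$ has no terms of degree less than $k$, then its coefficients
of degree $k$ are polynomials in $\h$. \qed
\end{lem}

Besides associativity and the string and divisor equations, we quote two
standard results.
\medskip

{\bf The quantum differential equation} (\cite{giv.eq},
\cite[Proposition 2]{pan}). For any smooth projective $T$-variety, the
derivative of $L_\tau$ with respect to $\tau$ in a direction $\alpha$
satisfies
\begin{equation}\label{qde}
 \h\,\partial_\alpha L=L\circ(\alpha\,*).
\end{equation}
The divisor equation says that $\h\,\partial_{D_i}L=D_iL+\h\,\theta_i'L$,
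where $\theta_i'$ acts on the explicit factors $q^\beta$ and not on
$\tau$. Put
\[
 B_i=D_i+\theta_i\tau,\qquad \cD_i=D_i+\h\theta_i,\qquad
 \nabla_i=(B_i\,*)+\h\theta_i .
\]
Then (\ref{qde}) and the chain rule give
\begin{equation}\label{inter}
 \cD_i\circ L=L\circ\nabla_i .
\end{equation}
So {\em $\cM$ is stable under the commuting operators $\cD_i$}, as well as
under multiplication by $\h$ and by $q^\beta$, $\beta\in E$.
\medskip

{\bf The localization formula} (\cite{gp,kon}). An equivariant invariant
is a sum over the connected components of the locus of $T$-fixed stable
maps. Each component contributes the integral, over its virtual class, of
the integrand divided by the Euler class of its virtual normal bundle. In
particular, a fixed map whose deformation and obstruction spaces have no
zero weight is isolated, and it contributes the value of the integrand
times $e({\rm Ob})/(|{\rm Aut}|\,e({\rm Def}))$.

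On a component of the fixed locus, $\psi$ is the weight of the cotangent
line plus a nilpotent class. Therefore
\begin{equation}\label{corr}
 \la\alpha_1,\dots,\alpha_k,\frac{[\sigma]}{\h-\psi}\ra_\beta
\end{equation}
is the expansion at infinity of a rational function of $\h$ over the
fraction field of $R$. Its poles are among the cotangent weights at the
last marked point of the fixed maps sending that point to $\sigma$. The
irreducible component carrying the point is either contracted, or is a
cover $y\mapsto y^m$ of some $C_s$ with the point at $y=0$. The weight is
$0$ in the first case and $-w_s/m$ in the second.

\section{The hypergeometric series}

Define $g_k(x)$ for $k\in\Z$ by $g_0=1$ and $(x+k\h)g_k=g_{k-1}$. Thus
\[
 g_k(x)=\prod_{c=1}^k\frac1{x+c\h}\quad(k\ge0),\qquad\quad
 g_k(x)=\prod_{c=k+1}^0(x+c\h)\quad(k<0).
\]

\begin{opr}
{\rm (\cite{giv.tor}) For $\beta\in H_2(X,\Z)$ put
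$I_\beta=\prod_ig_{\beta_i}(D_i)$, and let $I=\sum_\beta I_\beta q^\beta$.}
\end{opr}

The coefficient $I_\beta$ is divisible by $\prod_{\beta_i<0}D_i$. By Lemma
\ref{eff} it vanishes unless $\beta\in E$, so $I\in\cH$. For
$a\in\Z^n_{\ge0}$ put $\cD^{(a)}=\prod_i\prod_{c=0}^{a_i-1}(\cD_i-c\h)$.
Then
\begin{equation}\label{gkz}
 \cD^{(a)}I=q^{a-b}\,\cD^{(b)}I\qquad(a,b\in\Z^n_{\ge0},\ a-b\in E),
\end{equation}
because the coefficient of $q^\gamma$ on either side is
$\prod_ig_{\gamma_i-a_i}(D_i)$.

The following lemma is our only computation with stable maps.

\begin{lem}\label{residue}
Let $\tau\in H[[q]]$ and $Y\in\cH_+$, with $\tau_0=0$ and $Y_0=1$. Let
$\sigma$ be a maximal cone, $s\in\sigma$, and $\gamma=m[C_s]$ with
$m\ge1$. Then the rational function $(I-L_\tau Y)_\gamma|_\sigma$ has no
pole at $\h=\varepsilon:=-w_s/m$.
\end{lem}

\Proof The function $(LY)_\gamma|_\sigma$ is the polynomial
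$Y_\gamma|_\sigma$ plus a $\C[\h]$-linear combination of invariants
(\ref{corr}) with $\gamma-\beta\in E$. As the $w_j$ are independent, a
pole at $\varepsilon$ can only come from a fixed map whose last marked
point lies on an $m$-fold cover of $C_s$. This cover uses up the whole
degree. So $\beta=\gamma$, there is no insertion of $\tau$, and the
insertion from $Y$ is $Y_0=1$. By the string equation, the term in
question is $\h^{-1}\la[\sigma]/(\h-\psi)\ra_\gamma$. Here there is one
marked point, so by stability the map is the cover
$\kappa:\CP^1\to C_s$ itself, marked at $0$. It has $m$ automorphisms, and
\[
 {\rm Def}=H^0(\kappa^*T_X)/H^0(T_{\CP^1}(-0)),\qquad
 {\rm Ob}=H^1(\kappa^*T_X).
\]

Consider a line bundle of degree $k$ on $\CP^1$ with weight $x$ at $0$.
Its cohomology has the weights $x+c\varepsilon$, with $0\le c\le k$ for
$H^0$ and $k<c<0$ for $H^1$. The normal bundle of $C_s$ is the sum of the
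${\cal O}(D_j)$, $j\in\sigma\setminus s$. It gives non-zero weights, and
contributes to $e({\rm Ob})/e({\rm Def})$ the factor
\[
 \frac{G(\varepsilon)}{\prod_{j\in\sigma\setminus s}w_j},
 \qquad\text{where}\quad
 G(\h)=\prod_{j\in\sigma\setminus s}g_{\gamma_j}(w_j).
\]
The bundle $\kappa^*T_{C_s}$ gives the weights $c\varepsilon$,
$-m\le c\le m$, and $H^0(T_{\CP^1}(-0))$ removes $0$ and $\varepsilon$.
The others have product $(-1)^m(m!)^2\varepsilon^{2m-1}$. Since $[\sigma]$
restricts to $\prod_{j\in\sigma}w_j$, the map $\kappa$ contributes
\[
 \frac{w_s}{m\,\h\,(\h-\varepsilon)}\cdot
 \frac{G(\varepsilon)}{(-1)^m(m!)^2\varepsilon^{2m-1}} .
\]
On the other hand,
\[
 I_\gamma|_\sigma=g_m(0)\,g_m(w_s)\,G(\h)
 =\frac{G(\h)}{m!\,\h^m\prod_{c=1}^m(c\h-m\varepsilon)} .
\]
Both expressions have a simple pole at $\varepsilon$, with the same
residue $(-1)^{m-1}G(\varepsilon)/((m!)^2\varepsilon^{2m-1})$. \qed

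We come to the central step, which is a form of the toric mirror theorem.

\begin{theo}\label{mirror}
There are unique $\tau\in H[[q]]$ and $Y\in\cH_+$, with $\tau_0=0$ and
$Y_0=1$, such that $I-L_\tau Y=O(\h^{-2})$. They satisfy $I=L_\tau Y$.
\end{theo}

\Proof {\em Step 1: normalization.} For $\gamma\ne0$, the coefficient
$(L_\tau Y)_\gamma$ equals $Y_\gamma+\tau_\gamma/\h$ plus an expression in
the coefficients of $\tau$ and $Y$ of smaller degree. So there is exactly
one way to choose $Y_\gamma\in H[\h]$ and $\tau_\gamma\in H$, by induction
on $|\gamma|$, so that $F=I-L_\tau Y$ is $O(\h^{-2})$.
\smallskip

{\em Step 2: denominators.} We have $F_0=0$. Let $\gamma\in E\setminus0$,
and assume by induction that $F$ has no terms of degree less than
$|\gamma|$. For a non-face $\cP$ consider the operator
\[ \Delta=\prod_{i\in\cP}\cD_i-q^{\beta_\cP}\cD^{(c(\cP))}. \]
It kills $I$ by (\ref{gkz}) and preserves $\cM$, so $\Delta F\in\cM$. The
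series $\Delta F$ has no terms of degree less than $|\gamma|$. The second
summand of $\Delta$ raises degrees, so it does not contribute to
$(\Delta F)_\gamma$. Lemma \ref{lowest} now gives
\[ \prod_{i\in\cP}(D_i+\gamma_i\h)\cdot F_\gamma\in H[\h]. \]
Fix a maximal cone $\sigma$ and put $f=F_\gamma|_\sigma$. Let
$i\notin\sigma$ be any index with $\gamma_i\ne0$; there is at least one.
Since $D_i|_\sigma=0$, we obtain
\begin{equation}\label{key}
 \h f\cdot\prod_{j\in\rho}(w_j+\gamma_j\h)\in R[\h]\qquad
 \text{if $\rho\subset\sigma$ and $\rho\cup i$ is a non-face.}
\end{equation}

{\em Step 3: there are no poles.} Take $\rho=\sigma$ in (\ref{key}). It
shows that $\h f$ is a rational function of $\h$ whose poles are among the
distinct points $-w_s/\gamma_s$, where $s\in\sigma$ and $\gamma_s\ne0$.
Fix such an $s$.

Suppose that $\gamma_i\ne0$ for some $i\notin\sigma\cup s'$. Then
$(\sigma\setminus s)\cup i$ is a non-face, and (\ref{key}) with
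$\rho=\sigma\setminus s$ excludes the pole at $-w_s/\gamma_s$. If there is
no such $i$, then $\gamma=\gamma_s[C_s]$ by (\ref{wall}). Here
$\gamma_s>0$ because $|\gamma|>0$, and Lemma \ref{residue} excludes the
pole.

Thus $\h f$ is a polynomial in $\h$. It is also $O(\h^{-1})$, so it is
zero. This holds for every $\sigma$, whence $F_\gamma=0$. \qed

\section{The presentation}

We use the following familiar form of Nakayama's lemma (compare
\cite[Lemma 5.1]{mt}).

\begin{lem}\label{lift}
Let $B_1,\dots,B_n$ be elements of $(H^*(X)[[q]],*_\tau)$ with constant
terms $D_1,\dots,D_n$. Suppose that they satisfy finitely many relations
in $\C[z][[q]]$ which at $q=0$ generate the ideal $(\ref{classical})$.
Then the homomorphism $\C[z][[q]]\to H^*(X)[[q]]$, $z_i\mapsto B_i$, is
surjective, and these relations generate its kernel.
\end{lem}

\Proof Since the $D_i$ generate $H^*(X)$, a preimage of any element can be
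built degree by degree. If a series lies in the kernel, its coefficients
of lowest degree $k$ lie in the ideal (\ref{classical}). We remove them by
subtracting a combination of the given relations with coefficients of
degree $k$ in $q$. Repeating this writes the series as a combination of
the relations with coefficients in $\C[z][[q]]$. \qed

\noindent{\em Proof of Theorem \ref{main}, Part} I. Take $\tau$ and $Y$
from Theorem \ref{mirror}, and define $\nabla^{(a)}$ in the same way as
$\cD^{(a)}$. By (\ref{gkz}), (\ref{inter}) and the injectivity of $L$, we
have $\nabla^{(a)}Y=q^{a-b}\nabla^{(b)}Y$. Put $\h=0$. Then $\nabla_i$
becomes quantum multiplication by $B_i$, and $Y$ becomes an element with
constant term $1$, which is invertible. So, with products taken with
respect to $*_\tau$,
\[
 \prod_iB_i^{a_i}=q^{a-b}\prod_iB_i^{b_i}
 \qquad(a,b\in\Z^n_{\ge0},\ a-b\in E).
\]
These include the relations $r_\cP$. Now set the equivariant parameters to
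zero. Both $\sum\la u,v_i\ra D_i$ and $\sum\la u,v_i\ra\theta_i$ vanish,
so $\ell_u(B)=0$. Lemma \ref{lift} completes the proof. \qed

\noindent{\em Proof of Part} II. Let $\beta\in E\setminus0$ have $\nu$
negative coordinates. The formulas for $g_k$ show that
\[
 I_\beta=\text{const}\cdot\h^{-e}\prod_{\beta_i<0}D_i+O(\h^{-e-1}),
 \qquad e=c_1(X)\cdot\beta+\nu .
\]
If $\nu=0$, then $e=\sum\beta_i\ge2$, since no $v_i$ is zero. So for nef
$c_1(X)$ we have $e\ge1$, with equality only when $\nu=1$ and
$c_1(X)\cdot\beta=0$. Thus $I=1+\tau'/\h+O(\h^{-2})$ with
$\tau'\in H^2_T(X)[[q]]$, and $\tau'=0$ if $X$ is Fano. The string
equation gives $L_{\tau'}1=1+\tau'/\h+O(\h^{-2})$. By the uniqueness in
Theorem \ref{mirror}, $\tau=\tau'$ and $Y=1$. The description of $*_\tau$
as a small product is the divisor equation.

Let $X$ be Fano. Give $z_i$ and $D_i$ weight $1$, and $q^\beta$ weight
$c_1(X)\cdot\beta$. The product $*_0$ and the relations $\ell_u$, $r_\cP$
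are homogeneous, and there are finitely many monomials $z^aq^\beta$ of
each weight. Taking homogeneous components in Part I gives the same
presentation over the monoid ring $\C[E]$, without completion. It remains
to substitute $q^\beta=\exp(-\varphi\cdot\beta)$. \qed

\section{The small ring of an arbitrary toric manifold}

To prove Part III we add parameters with which $\tau$ can be moved to $0$.
Choose monomials $p_1,\dots,p_r\in\C[z]$ that give a basis of $H^*(X)$.
Let $t_1,\dots,t_r$ be new variables of degree $1$, and put
\[
 W=\sum_lt_lp_l(z),\qquad I^t=\exp\bigl(W(\cD)/\h\bigr)\,I .
\]
All series, including $\tau$, are now series in $q$ and $t$, and
$\theta_it_l=0$. Lemma \ref{lowest} and formula (\ref{inter}) hold as
before. By (\ref{qde}), $\cM$ is also stable under
$\h\,\partial/\partial t_l$.

\begin{prop}\label{big}
There are $\tau\in H[[q,t]]$ and $Y\in H[\h][[q,t]]$, with constant terms
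$0$ and $1$, such that $I^t=L_\tau Y$. The coefficient of $t_l$ in
$\tau|_{q=0}$ is $p_l(D)$.
\end{prop}

\Proof As in Step 1, choose $\tau$ and $Y$ so that
$F=I^t-L_\tau Y=O(\h^{-2})$. The coefficients of the monomial $t_l$ in
$I^t$ and in $L_\tau Y$ are $p_l(D)/\h$ and $Y_{t_l}+\tau_{t_l}/\h$, which
gives the last assertion.

By Theorem \ref{mirror}, $F|_{t=0}=0$. Suppose that $F\ne0$, and let
$fq^\gamma t^k$ be a non-zero term of lowest degree. Then $k_l>0$ for some
$l$. The operator $t_l(\h\,\partial/\partial t_l-p_l(\cD))$ kills $I^t$
and preserves $\cM$. Applying it to $F$ and using Lemma \ref{lowest}, we
find that $k_l\h f$ is a polynomial in $\h$. This contradicts
$f=O(\h^{-2})$. \qed

\noindent{\em Proof of Theorem \ref{main}, Part} III. Let
$\beta=a-b\in E$. Since $\cD_i\,q^\beta=q^\beta(\cD_i+\beta_i\h)$,
equation (\ref{gkz}) gives
\[
 \cD^{(a)}I^t=q^\beta\exp\Bigl(\frac{W(\cD+\h\beta)-W(\cD)}{\h}\Bigr)
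 \cD^{(b)}I^t .
\]
The exponent is linear in $t$ and polynomial in $\cD$ and $\h$. So we may
substitute $I^t=L_\tau Y$, use (\ref{inter}), and put $\h=0$, exactly as
in Part I. The result is
\[
 \prod_iB_i^{a_i}
 =q^\beta\exp\Bigl(\sum_i\beta_i\frac{\partial W}{\partial z_i}(B)\Bigr)
 \prod_iB_i^{b_i},
\]
with products taken with respect to $*_\tau$.

Set the equivariant parameters to zero; again $\ell_u(B)=0$. The $p_l(D)$
form a basis of $H^*(X)$. By Proposition \ref{big} and the formal implicit
function theorem, the equation $\tau(q,t)=0$ has a unique solution
$t=t(q)$ without constant term. Substitute it in $W$ and in the $B_i$. The
product $*_\tau$ becomes the small product, and Lemma \ref{lift} gives the
required presentation. \qed

\begin{rem}
{\rm In the small quantum cohomology ring, the elements
$B_i*\exp(-(\partial W/\partial z_i)(B))$ have constant terms $D_i$ and
satisfy Batyrev's binomial relations without correction. Using them as
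generators moves the correction to the linear relations.}
\end{rem}

\end{document}
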